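# Colourings of the reals with no infinite monochromatic sumset, for an arbitrarily large continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hindman, Leader and Strauss showed that if $2^{\aleph_0}<\aleph_\omega$, then $\mathbb R$ has a finite colouring in which no sumset $X+X$ with $X$ infinite is monochromatic. We show that such a colouring, with 216 colours, can exist when the continuum is arbitrarily large. In our models, a rational vector space has such a finite colouring exactly when its dimension is less than $\beth_\omega$. This answers negatively the question of Leader and Russell whether $\aleph_\omega$ can replace $\beth_\omega$ in their sumset theorem. We also answer a question of Todorcevic on polarized partitions with countably many colours. The two-dimensional relation holds at $\aleph_3$ in ZFC, while the three-dimensional relation can fail at an arbitrarily large continuum.

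## 1. Introduction

Call a colouring of an abelian group **bad** if there is no infinite set $X$ for which
$$X+X=\{x+y:x,y\in X\}$$
is monochromatic. The doubles $2x$ are included. Write $\mathbb Q^{(\kappa)}$ for the rational vector space of dimension $\kappa$, and $\mathfrak c=2^{\aleph_0}$. Thus $\mathbb R\cong\mathbb Q^{(\mathfrak c)}$.

The main tool for proving Hindman-like theorems in large groups is the Erdős–Rado theorem. It reduces an arbitrary colouring to one that depends only on the sequence of nonzero entries of a vector; see Fernández-Bretón and Lee [2]. This gives positive results at beth numbers, whereas the known bad colourings are built by induction along the alephs. The best previous results on sumsets are as follows.

* Hindman, Leader and Strauss [4] gave a bad colouring of $\mathbb Q^{(\aleph_n)}$ with $9\cdot2^{n+4}$ colours. Hence $\mathbb R$ has a bad finite colouring if $\mathfrak c<\aleph_\omega$.
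* Leader and Russell [8] proved that $\mathbb Q^{(\beth_\omega)}$ has no bad finite colouring. They left open whether dimension $\aleph_\omega$ suffices without GCH.
* Komjáth, Leader, Russell, Shelah, Soukup and Vidnyánszky [5] used a large cardinal to obtain a model in which $\mathbb R$ has no bad finite colouring. Zhang [11] showed that adding $\beth_\omega$ Cohen reals suffices, and that $\mathbb R$ never has a bad 2-colouring. Lambie-Hanson [7] showed that adding at least $\beth_{2r}^+$ Cohen reals suffices for $r>2$ colours.

These results leave open the possibility that, in ZFC, $\mathbb R$ has a bad finite colouring exactly when $\mathfrak c<\aleph_\omega$. We show that this is false, even with a fixed number of colours.

**Theorem 1.** *Assume GCH. Let $\lambda$ be a cardinal of uncountable cofinality such that no cardinal $\le\lambda$ is inaccessible. There is a cofinality-preserving forcing extension in which:*

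1. *$\mathfrak c=\lambda$, and $\mathbb R$ has a bad colouring with 216 colours;*
2. *$\mathbb Q^{(\kappa)}$ has a bad finite colouring if and only if $\kappa<\beth_\omega$.*

Over a model of GCH with no inaccessibles, this covers every possible value of the continuum. For each such $\lambda>\aleph_\omega$, adding $\lambda$ Cohen reals instead gives a model with the same continuum and no bad finite colouring of $\mathbb R$.

The proof passes through the following statement. Given pairwise disjoint sets $A_0,A_1,A_2$, a *cross pair* is a pair whose elements lie in two different sets $A_i$.

> $T(\lambda)$: There is $F:[\lambda]^2\to\omega$ that is unbounded on the cross pairs of any three pairwise disjoint infinite subsets of $\lambda$.

**Theorem 2 (ZFC).** *If $\lambda\le\mathfrak c$ and $T(\lambda)$ holds, then $\mathbb Q^{(\lambda)}$ has a bad colouring with 216 colours.*

**Theorem 3.** *Under the hypotheses of Theorem 1, some cofinality-preserving extension satisfies $T(\lambda)$, $\mathfrak c=\lambda$ and $\beth_\omega=\lambda^{+\omega}$.*

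Once $\lambda\ge\omega_3$, the three sets in $T(\lambda)$ cannot be replaced by two.

**Theorem 4 (ZFC).** *Every $f:\omega_3\times\omega_2\to\omega$ is constant on a product of two infinite sets.*

Let $\theta_d$ be the least cardinal $\theta$ such that every $f:\theta^d\to\omega$ is constant on a product of $d$ infinite sets. Todorcevic showed that $\theta_2>\omega_2$ is consistent. He asked whether bounds such as $\theta_2\le\omega_3$, $\theta_3\le\omega_4,\dots$ are provable in ZFC (see [9, 10]). Theorem 4 gives $\theta_2\le\omega_3$. On the other hand, $T(\lambda)$ implies $\theta_d>\lambda$ for all $d\ge3$: colour a tuple by the maximum of $F$ on its pairs. So the answer is yes for $d=2$ and no for every $d\ge3$.

## 2. The colouring: proof of Theorem 2

Let $(e_a)_{a<\lambda}$ be the standard basis. We define five colourings $c_1,\dots,c_5$, with $3,2,3,3,4$ colours respectively, and show that their product is bad. Where a defining formula does not apply, as at the zero vector, the colour is $0$.

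Suppose throughout that $X$ is infinite and that all five colourings are constant on $X+X$. We may assume $0\notin X$.

### Step 1. Bounding the entries

This step uses valuations and logarithms, in the manner of [3, 4].

For $n\ge1$, let $H_n$ be the subgroup of vectors $x$ such that all entries of $n!x$ lie in $\mathbb Z[1/2]$. These subgroups increase and cover $\mathbb Q^{(\lambda)}$. On $\mathbb Q^{(\lambda)}/H_n$, doubling is injective and has no nonzero fixed point. So the nonzero elements of the quotient have a 3-colouring $\gamma_n$ with $\gamma_n(y)\ne\gamma_n(2y)$ for all $y$.

Let $\operatorname{ord}_2(x)$ be the least 2-adic valuation of an entry of $x$, and let $\|x\|=\sum_a|x(a)|$. Put
$$
\begin{aligned}
c_1(x)&=\gamma_n(x+H_n)\quad\text{for }x\in H_{n+1}\setminus H_n,\\
c_2(x)&=\operatorname{ord}_2(x)\bmod 2,\\
c_3(x)&=\lfloor\tfrac32\log_2\|x\|\rfloor\bmod3 .
\end{aligned}
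$$

If $x\in H_n$ and $y\in H_{n+1}\setminus H_n$, then $c_1(x+y)\ne c_1(2y)$. Hence $X$ lies in a single $H_n$. If $\operatorname{ord}_2(y)<\operatorname{ord}_2(x)$, then $c_2(x+y)\ne c_2(2y)$. Hence $\operatorname{ord}_2$ is constant on $X$. It follows that all entries of all members of $X$ have a common denominator.

For fixed $x$, as $\|y\|\to\infty$,
$$\tfrac32\log_2\|2y\|-\tfrac32\log_2\|x+y\|\longrightarrow\tfrac32 .$$
The two integer parts then eventually differ by 1 or 2, so $c_3(2y)\neq c_3(x+y)$. Hence $X$ is bounded in norm.

Thus the members of $X$ have supports of bounded size, and their entries come from a fixed finite set. By the $\Delta$-system lemma for sets of bounded size and the pigeonhole principle, $X$ contains a sequence
$$x_i=z+\sum_{k=1}^m q_k e_{a_i^k}\qquad(i<\omega).$$
Here $m\ge1$, each $q_k\ne0$, and the ordinals $a_i^k$ are pairwise distinct and lie outside $Z=\operatorname{supp}z$.

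### Step 2. Separating the limits

Independently of $X$, fix an injection $r:\lambda\to2^\omega$ and a well-ordering of $[\lambda]^2$. For $a\ne b$, let $\Delta(a,b)$ be the first place where $r(a)$ and $r(b)$ differ.

For a vector $v$, list the pairs from its support as $t_1(v),t_2(v),\dots$ in order of decreasing $\Delta$, breaking ties by the well-ordering. If $t_1(v)=\{a,b\}$, put
$$c_4(v)=\operatorname{ord}_2(v(a))+\operatorname{ord}_2(v(b))\bmod3 .$$

Passing to a subsequence, we may assume that:

* each sequence $(a_i^k)_{i<\omega}$ is increasing;
* $r(a_i^k)$ converges to some $\rho_k\in2^\omega$ as $i\to\infty$;
* no $r(a_i^k)$ equals any $\rho_l$.

**Claim.** *The reals $\rho_1,\dots,\rho_m$ and $r(c)$, for $c\in Z$, are pairwise distinct.*

*Proof.* Otherwise the maximum of $\Delta$ on pairs from $\operatorname{supp}x_j$ tends to infinity with $j$. The values of $\Delta$ on those pairs from $\operatorname{supp}(x_0+x_j)$ that contain some $a_0^k$ stay bounded, because $r(a_0^k)$ is none of the limits. So for large $j$ we have $t_1(x_0+x_j)=t_1(2x_j)$, and this pair is not contained in $Z$.

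The vectors $x_0+x_j$ and $2x_j$ agree on $Z$. At $a_j^k$ their entries are $q_k$ and $2q_k$. Their $c_4$-colours therefore differ by 1 or 2, a contradiction. ∎

### Step 3. Recovering $2x_i$ from $x_i+x_j$

By the Claim, for large $i<j$ the first $m$ pairs of $x_i+x_j$ are the pairs $\{a_i^k,a_j^k\}$. So $2x_i$ can be recovered from $x_i+x_j$ once $m$ is known. We use $T(\lambda)$ to guess $m$ in three attempts.

Let $F$ witness $T(\lambda)$. Increasing $F$, assume $F\ge\Delta$. For finite $u\subseteq\lambda$, let $N(u)$ be the maximum of $F$ on $[u]^2$, with $N(u)=0$ if $|u|\le1$.

Given a vector $v$, write $t_k(v)=\{a_k<b_k\}$ and
$$u_n=\operatorname{supp}v\setminus\bigl(t_1(v)\cup\dots\cup t_n(v)\bigr).$$
Call $n\ge1$ **admissible** for $v$ if $t_1(v),\dots,t_n(v)$ exist, are pairwise disjoint, and satisfy:

* **(i)** $N(u_n)<\Delta(a_n,b_n)$;
* **(ii)** $\min\{F(a_k,c),N(u_n)\}=\min\{F(b_k,c),N(u_n)\}$ for all $k\le n$ and $c\in u_n$.

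For admissible $n$, the vector
$$v^{(n)}=v+\sum_{k\le n}v(b_k)(e_{a_k}-e_{b_k})$$
has smaller support than $v$. By recursion on the size of the support, choose $c_5(v)\in\{0,1,2,3\}$ different from $c_5(v^{(n)})$ for the three smallest admissible $n$, or for all admissible $n$ if there are fewer than three.

Return to the sequence $(x_i)$. Choose $D>N(Z)$ such that the reals in the Claim have distinct restrictions to $D$. Discarding finitely many terms, assume that $r(a_i^k)$ and $\rho_k$ agree below $D$ for all $i,k$. Then for all $i<j$, the first $m$ pairs of $x_i+x_j$ are the pairs $\{a_i^k,a_j^k\}$ in some order.

By the pigeonhole principle and Ramsey's theorem, we may pass to a subsequence and renumber the indices $k$ so that:

* $\min\{F(a_i^k,c),N(Z)\}$ is independent of $i$, for each $k\le m$ and $c\in Z$;
* $t_k(x_i+x_j)=\{a_i^k,a_j^k\}$ for all $k\le m$ and $i<j$;
* the set $S$ of numbers $n\le m$ admissible for $x_i+x_j$ is independent of $i<j$.

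For $v=x_i+x_j$ we have $u_m=Z$. So $m\in S$, and $v^{(m)}=2x_i$. Since $c_5(v)=c_5(2x_i)$, the number $m$ is not among the three smallest members of $S$. Hence $S$ contains four numbers $n_0<n_1<n_2<n_3$.

Apply (i) to $x_0+x_j$ with $n=n_0$. It gives
$$F(a_j^k,a_j^l)<\Delta(a_0^{n_0},a_j^{n_0})\qquad(j>0,\ n_0<k<l\le m).$$
The right side is bounded in $j$, because $r(a_0^{n_0})\ne\rho_{n_0}$. Let $L$ be a bound. Choose $i_0>0$ such that $\Delta(a_i^m,a_j^m)\ge L$ whenever $i_0\le i<j$.

Let $k<l$ belong to $\{n_1,n_2,n_3\}$, and let $i_0\le i<j$. For $v=x_i+x_j$, the set $u_k$ contains $a_i^l,a_j^l,a_i^m,a_j^m$. In particular $N(u_k)\ge L$. Apply (ii) with $n=k$, first to $c=a_j^l$ and then to $c=a_i^l$:
$$F(a_i^k,a_j^l)=F(a_j^k,a_j^l)<L,\qquad F(a_j^k,a_i^l)=F(a_i^k,a_i^l)<L .$$
So $F<L$ on all cross pairs of the three sets $\{a_i^{k}:i\ge i_0\}$, for $k\in\{n_1,n_2,n_3\}$. This contradicts the choice of $F$ and proves Theorem 2. ∎

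## 3. The forcing: proof of Theorem 3

Work in a model $V$ of the hypotheses. Let $K$ be the set of infinite cardinals below $\lambda$.

The forcing has one level for each $\kappa\in K$. Level $\kappa$ turns functions with values in $\kappa^+$ into a function with values in $\kappa$. In the usual ZFC arguments, each such reduction costs an extra variable. Here the number of variables stays equal to four. Forcing at all cardinals simultaneously follows an idea of Baumgartner [1]; compare also the stepping-down argument of Komjáth and Shelah [6].

### 3.1. Bookkeeping

**Lemma 5.** *For $\kappa\in K$ there are sets $E(\kappa)$ of cardinals in $(\kappa,\lambda]$ such that:*

* *$|E(\kappa)|\le\kappa$ and $\kappa^+\in E(\kappa)$;*
* *each uncountable limit cardinal $\mu\le\lambda$ belongs to $E(\kappa)$ for all sufficiently large cardinals $\kappa<\mu$.*

*Proof.* We prove this with each infinite cardinal $\tau\le\lambda$ in place of $\lambda$, by induction. The case $\tau=\omega$ is vacuous. If $\tau=\kappa^+$, extend the system for $\kappa$ by setting $E(\kappa)=\{\tau\}$.

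Otherwise $\tau$ is singular. Let $\theta=\operatorname{cf}\tau$. Choose infinite cardinals $\tau_i<\tau$, for $i<\theta$, cofinal in $\tau$ and with $\tau_0=\theta$. Let $E_i$ be a system for $\tau_i$. Put $E(\kappa)=E_0(\kappa)$ for $\kappa<\theta$, and
$$E(\kappa)=\{\tau\}\cup\bigcup\{E_i(\kappa):\tau_i>\kappa\}\qquad\text{for }\theta\le\kappa<\tau.$$
This set has size at most $\theta\cdot\kappa=\kappa$, and the other requirements are immediate. ∎

For each uncountable cardinal $\mu\le\lambda$, fix $n_\mu:\mu\to\omega$. If $\operatorname{cf}\mu=\omega$, require every fibre of $n_\mu$ to be bounded in $\mu$. For $\mu\in E(\kappa)$, define $\pi_{\mu\kappa}:\mu\to\kappa^+$ by
$$\pi_{\mu\kappa}(\xi)=\begin{cases}\xi&\text{if }\xi<\kappa^+,\\ n_\mu(\xi)&\text{otherwise.}\end{cases}$$

**Lemma 6.** *The following holds in every cofinality-preserving extension. If $\mu\le\lambda$ is an uncountable cardinal and $Y\subseteq\mu$ is infinite, then there is $\kappa<\mu$ with $\mu\in E(\kappa)$ and $\pi_{\mu\kappa}[Y]$ infinite.*

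*Proof.* If $\mu=\kappa^+$, then $\pi_{\mu\kappa}$ is the identity. Let $\mu$ be a limit cardinal. If $Y$ has an infinite bounded subset, any sufficiently large $\kappa<\mu$ works. Otherwise $Y$ is cofinal in $\mu$ and has order type $\omega$. Then $\operatorname{cf}\mu=\omega$ and $n_\mu$ is finite-to-one on $Y$, so any $\kappa$ with $\mu\in E(\kappa)$ works. ∎

For each $\kappa\in K$, also fix a coding of finite sequences from $\kappa$ by elements of $\kappa$. Fix $j_\kappa:\kappa^+\times\kappa^+\to\kappa$ such that $j_\kappa(\cdot,\eta)$ is injective on $\eta$ for every $\eta<\kappa^+$.

### 3.2. The conditions

A **$\kappa$-layer** is a quadruple $(s,\delta,G,h)$ such that:

* **(L1)** $s\subseteq\lambda$, $|s|\le\kappa$ and $\delta<\kappa^+$;
* **(L2)** $G:s^2\to\delta$, and $G(a,a)\le G(a,b)=G(b,a)$ for all $a,b\in s$;
* **(L3)** $h:s\times\delta\to\kappa$, and $h(a,\xi)\ne h(b,\xi)$ whenever $a\ne b$ and $G(a,b)\le\xi<\delta$.

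For $\vec a=(a_0,a_1,a_2,a_3)\in s^4$, let $\eta(\vec a)=\max_{i,j<4}G(a_i,a_j)$. Writing $\eta=\eta(\vec a)$, define the **tag** of $\vec a$ to be
$$t(\vec a)=\bigl(\eta,\ h(a_0,\eta),\dots,h(a_3,\eta)\bigr).$$
The **output** $o(\vec a)\in\kappa$ is the code of the finite list consisting of
$$h\bigl(a_k,G(a_i,a_j)\bigr)\quad(i,j,k<4)\qquad\text{and}\qquad j_\kappa\bigl(G(a_0,a_1),G(a_2,a_3)\bigr).$$

A condition in $\mathbb P$ is a sequence $p=\langle(s_\kappa,\delta_\kappa,G_\kappa,h_\kappa):\kappa\in K\rangle$ whose $\kappa$-th term is a $\kappa$-layer, subject to two requirements. The first is:

* **(P1)** $s_\kappa\subseteq s_\mu$ whenever $\kappa<\mu$ are in $K$.

Write $\eta_\kappa,t_\kappa,o_\kappa$ for the functions computed from the $\kappa$-th layer, and put $o_\lambda(\vec a)=a_0$. By (P1), for $\vec a\in s_\kappa^4$ we can define the **input**
$$g_\kappa(\vec a)=\bigl\langle\pi_{\mu\kappa}(o_\mu(\vec a)):\mu\in E(\kappa)\bigr\rangle .$$
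The second requirement is that the tag determines the input:

* **(P2)** for all $\kappa\in K$ and $\vec a,\vec b\in s_\kappa^4$, if $t_\kappa(\vec a)=t_\kappa(\vec b)$ then $g_\kappa(\vec a)=g_\kappa(\vec b)$.

Put $q\le p$ if, at every level, each of the four components of $q$ contains the corresponding component of $p$. Tags, outputs and inputs, once defined, do not change when a condition is extended.

**Lemma 7.** *For each $a<\lambda$, the conditions with $a\in s_\kappa$ for all $\kappa\in K$ are dense.*

*Proof.* At each level $(s,\delta,G,h)$ with $a\notin s$, add $a$ to $s$ and replace $\delta$ by $\delta+1$. Give every new pair, including $(a,a)$, the $G$-value $\delta$. Put $h(a,\xi)=0$ for $\xi<\delta$, and let $h(\cdot,\delta)$ be injective.

Then (L1)–(L3) and (P1) hold. Old tuples have $\eta<\delta$. New tuples have $\eta=\delta$ and are determined by their tags. So (P2) holds. ∎

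**Lemma 8.** *$\mathbb P$ is countably closed, has size at most $\lambda^+$, and preserves all cofinalities.*

*Proof.* The levelwise union of a descending sequence of conditions is a condition as long as (L1) holds, since every other requirement is checked on finitely many points at a time. So $\mathbb P$ is countably closed. Also $|\mathbb P|\le2^\lambda=\lambda^+$.

Fix $\kappa\in K$. The requirements on levels above $\kappa$ mention only those levels, so they define a forcing $\mathbb P_{>\kappa}$. It is closed under descending sequences of length at most $\kappa^+$. Replacing the part of a condition above $\kappa$ by a stronger element of $\mathbb P_{>\kappa}$ gives a condition. Hence restriction is a projection from $\mathbb P$ onto $\mathbb P_{>\kappa}$.

Let $H$ be generic for $\mathbb P_{>\kappa}$. We claim that the quotient, consisting of the conditions whose upper part lies in $H$, is $\kappa^{++}$-cc in $V[H]$.

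By closure, $\kappa^{++}$ is preserved and $(\kappa^+)^\kappa=\kappa^+$ in $V[H]$. Given $\kappa^{++}$ conditions in the quotient, we may therefore assume that their sets $s_\kappa$ form a $\Delta$-system with root $R$. For each of these conditions, record the following data for every infinite cardinal $\mu\le\kappa$:

* the ordinal $\delta_\mu$;
* the restrictions of $G_\mu$ to $(s_\mu\cap R)^2$ and of $h_\mu$ to $(s_\mu\cap R)\times\delta_\mu$;
* the set $d_\mu=\{(t_\mu(\vec a),g_\mu(\vec a)):\vec a\in s_\mu^4\}$, which is a function by (P2).

Since $|E(\mu)|\le\mu$, there are at most $\kappa^+$ possible tags and inputs at these levels. So there are at most $(\kappa^+)^\kappa=\kappa^+$ possible records, and two of the conditions, $p$ and $q$, have the same record.

We build a common extension. Above $\kappa$, use a member of $H$ extending both upper parts. At a level $\mu\le\kappa$, let $\delta=\delta_\mu^p=\delta_\mu^q$. Take the set $s_\mu^p\cup s_\mu^q$ and the height $\delta+1$. The functions of $p$ and $q$ agree on their common domains, because $s_\mu^p\cap s_\mu^q\subseteq R$. Extend $G_\mu^p\cup G_\mu^q$ by giving all remaining pairs the value $\delta$. Extend $h_\mu^p\cup h_\mu^q$ by making $h_\mu(\cdot,\delta)$ injective. Then (L1)–(L3) and (P1) hold.

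It remains to check (P2) at level $\mu$. A tuple contained in neither $s_\mu^p$ nor $s_\mu^q$ has $\eta=\delta$, and no other tuple has its tag. Every other tuple keeps its tag and input from $p$ or from $q$. For these tuples, the single function $d_\mu^p=d_\mu^q$ computes the input from the tag. This proves the claim.

Thus $\mathbb P$ factors as a forcing that adds no $\kappa^+$-sequences, followed by a $\kappa^{++}$-cc forcing. So it preserves the property of having cofinality greater than $\kappa^+$.

Every infinite regular cardinal $\nu$ of $V$ is either $\omega$, or $\kappa^+$ for some $\kappa\in K$, or at least $|\mathbb P|$. In all three cases $\mathbb P$ preserves having cofinality greater than $\nu$. Hence it preserves all cofinalities. ∎

Let $W$ be a $\mathbb P$-generic extension. By Lemma 7, the union of the generic filter gives functions $G_\kappa$ on $\lambda^2$, and functions $h_\kappa$ defined at least on $\lambda\times\operatorname{ran}G_\kappa$. The resulting functions $\eta_\kappa,t_\kappa,o_\kappa,g_\kappa$ are defined on all of $\lambda^4$. The relations in (L2), (L3) and (P2) continue to hold. In particular we have a function $o_\omega:\lambda^4\to\omega$.

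### 3.3. The final model

In $W$, force with the functions $F:[s]^2\to\omega$, for finite $s\subseteq\lambda$, such that every nonconstant $\vec a\in s^4$ satisfies
$$o_\omega(\vec a)\le\max\{F(a_i,a_j):a_i\ne a_j\}.\tag{$*$}$$
The order is extension.

Any point can be added to a condition by giving the new pairs a sufficiently large value. Two conditions that agree on their common pairs are compatible for the same reason, since a tuple contained in neither domain contains a new pair. By the $\Delta$-system lemma, this forcing is ccc. It adds $F:[\lambda]^2\to\omega$ satisfying $(*)$ for all nonconstant $\vec a\in\lambda^4$.

Then add $\lambda$ Cohen reals, and call the result $W'$.

We have $\lambda^{\aleph_0}=\lambda$ in $V$, and hence in $W$ by countable closure. The last two forcings are ccc and have size $\lambda$. So $W'$ has the same cofinalities as $V$ and satisfies $\mathfrak c=\lambda$. All three forcings have size at most $\lambda^+$, so $2^\nu=\nu^+$ still holds for $\nu\ge\lambda^+$. Thus $\beth_\omega=\lambda^{+\omega}$ in $W'$.

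### 3.4. $F$ witnesses $T(\lambda)$

Work in $W'$. Suppose that $F$ is bounded on the cross pairs of pairwise disjoint infinite sets $A_0,A_1,A_2$. For each ordering $(i,j,k)$ of $\{0,1,2\}$, consider the following **test sets**:

* **(I)** $\{(a,b,c,c):a\in A_i,\ b\in A_j,\ c\in A_k\}$;
* **(II)** $\{(a,b,c,c'):a\in A_i,\ b\in A_j\}$, for each fixed choice of distinct $c,c'\in A_k$.

Call a function on $\lambda^4$ **tame** if it takes only finitely many values on each test set. By $(*)$, the function $o_\omega$ is tame.

**Lemma 9.** *For $\kappa\in K$, if $o_\kappa$ is tame then $g_\kappa$ is tame.*

*Proof.* Write $G=G_\kappa$ and $h=h_\kappa$. Fix an ordering $(i,j,k)$, and let $\Xi=G[A_i\times A_j]$. We first show that $\Xi$ is finite.

By tameness of $o_\kappa$ on (I), the set $h[A_k\times\Xi]$ is finite. Choose a finite $C\subseteq A_k$ of larger size than this set. For each $\xi\in\Xi$, there are distinct $c,c'\in C$ with $h(c,\xi)=h(c',\xi)$. By (L3), $\xi<G(c,c')$. Hence
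$$\Xi=\bigcup_{c\ne c'\in C}\{\xi\in\Xi:\xi<G(c,c')\}.$$
For fixed $c\ne c'$, tameness on (II) shows that $j_\kappa(\xi,G(c,c'))$ takes finitely many values as $\xi$ ranges over $\Xi$. This function of $\xi$ is injective below $G(c,c')$. So each set in the union is finite, and $\Xi$ is finite.

Thus $G$ takes finitely many values on cross pairs. By (L2), diagonal values of $G$ do not affect $\eta_\kappa$ on a test set. So $\eta_\kappa$ is tame. Every other entry of the tag $t_\kappa(\vec a)$ occurs in the list coded by $o_\kappa(\vec a)$. Hence $t_\kappa$ is tame, and by (P2) so is $g_\kappa$. ∎

The function $o_\lambda(\vec a)=a_0$ is not tame. Let $\mu\le\lambda$ be the least infinite cardinal for which $o_\mu$ is not tame. Then $\mu>\omega$, and $o_\mu$ maps some test set onto an infinite set $Y\subseteq\mu$.

By Lemma 6, there is $\kappa<\mu$ with $\mu\in E(\kappa)$ and $\pi_{\mu\kappa}[Y]$ infinite. So $g_\kappa$ is not tame. But $o_\kappa$ is tame by the minimality of $\mu$, contradicting Lemma 9. This proves Theorem 3. ∎

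## 4. Proof of Theorem 1

Use the model of Theorem 3. Part 1 follows from Theorem 2.

For part 2, the Leader–Russell theorem excludes bad finite colourings when $\kappa\ge\beth_\omega$. Since $\beth_\omega=\lambda^{+\omega}$, it remains to pass from a bad finite colouring of $\mathbb Q^{(\kappa)}$ to one of $\mathbb Q^{(\kappa^+)}$. This is the stepping-up argument of [4], which we recall.

For each $\alpha<\kappa^+$, fix a bad colouring $c_\alpha$ of the vectors supported in $\alpha+1$, always with the same finite set of colours. Colour a nonzero vector $x$ with $\max\operatorname{supp}x=\alpha$ by
$$\bigl(c_\alpha(x),\ \operatorname{ord}_2(x(\alpha))\bmod2\bigr).$$
Suppose $X$ is infinite, $0\notin X$, and $X+X$ is monochromatic. If $\max\operatorname{supp}x<\max\operatorname{supp}y$, then the second coordinate distinguishes $x+y$ from $2y$. So all members of $X$ have the same $\alpha$. Pass to an infinite subset on which $x(\alpha)$ has constant sign. Its sumset is monochromatic for $c_\alpha$, a contradiction. ∎

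## 5. Two infinite sets: proof of Theorem 4

Fix $f:\omega_3\times\omega_2\to\omega$. Say that a set $Y$ **captures** a set $S$ if $S\subseteq Y$ or $S\cap Y$ is infinite. For finite $a\subseteq\omega_3$ and $n<\omega$, let
$$B(a,n)=\{y<\omega_2:f(x,y)=n\text{ for all }x\in a\}.$$
Choose a countable $w(a)\subseteq\omega_2$ that captures $B(a,n)$ for every $n$. Say that $\alpha<\omega_3$ **fits** $Y$ if $\alpha\notin Y$ and
$$w(a\cup\{\alpha\})\subseteq Y\quad\text{for every finite }a\subseteq Y\cap\omega_3 .$$

Let $\chi$ be a large regular cardinal. Take a continuous increasing chain $\langle M_i:i<\omega_2\rangle$ of elementary submodels of $H(\chi)$ of size $\aleph_1$, with $\omega_1\cup\{w\}\subseteq M_0$ and $M_i\in M_{i+1}$. Its union $M$ has size $\aleph_2$ and contains $\omega_2$ as a subset. Pick $\alpha^*\in\omega_3\setminus M$. The set $C$ of $i<\omega_2$ such that $\alpha^*$ fits $M_i$ is a club.

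Next take a continuous increasing chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels of $H(\chi)$, with $N_\xi\in N_{\xi+1}$ and with $w$, $C$ and $\langle M_i:i<\omega_2\rangle$ in $N_0$. Let $N$ be its union. Since $\omega_1\subseteq N$, the set $\delta=N\cap\omega_2$ is a limit ordinal. By elementarity, $\delta\in C$ and $N\cap M=M_\delta$. Hence the countable sets
$$Y_\xi=N_\xi\cap M$$
form a continuous increasing chain with union $M_\delta$.

Since $\alpha^*$ fits $M_\delta$ and $M_\delta\in M$, elementarity gives an element of $M$ that fits $M_\delta$. This element fits $Y_\xi$ for all $\xi$ in some club $D\subseteq\omega_1$. The sets $Y_\xi$ and $M$ belong to $N_{\xi+1}$. So for each $\xi\in D$, elementarity gives
$$\alpha_\xi\in N_{\xi+1}\cap M\subseteq M_\delta$$
that fits $Y_\xi$.

Now pick $\beta\in\omega_2\setminus M_\delta$. For finite $b\subseteq\omega_2$ and $n<\omega$, let
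$$A(b,n)=\{x\in M_\delta\cap\omega_3:f(x,y)=n\text{ for all }y\in b\}.$$
These are subsets of $M_\delta=\bigcup_\xi Y_\xi$. So for club many $\xi$, the set $Y_\xi$ captures $A(b\cup\{\beta\},n)$ for all finite $b\subseteq Y_\xi\cap\omega_2$ and all $n$. Fix such a $\xi\in D$. Put $Y=Y_\xi$, $\alpha=\alpha_\xi$ and $n=f(\alpha,\beta)$.

Suppose that $a\subseteq Y\cap\omega_3$ and $b\subseteq Y\cap\omega_2$ are finite, and that $f$ has constant value $n$ on $(a\cup\{\alpha\})\times(b\cup\{\beta\})$. This holds for $a=b=\varnothing$. Either set can be enlarged while keeping this property:

* $Y$ captures $A(b\cup\{\beta\},n)$, which contains $\alpha\notin Y$. So this set has infinitely many elements in $Y$, and we can add a new one to $a$.
* Since $\alpha$ fits $Y$, the set $Y$ captures $B(a\cup\{\alpha\},n)$, which contains $\beta\notin Y$. So this set has infinitely many elements in $Y$, and we can add a new one to $b$.

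Alternating these steps produces two infinite sets on whose product $f$ has constant value $n$. ∎

## 6. What remains open

We have not tried to minimize the number 216. By Zhang's theorem it cannot be replaced by 2, and we do not know whether 3 is possible. The absence of inaccessibles is used in Lemmas 5 and 8. We do not know whether $\mathbb R$ can have a bad finite colouring when some cardinal $\le\mathfrak c$ is weakly inaccessible.
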